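\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\MM{\mathcal{M}}
\newcommand\HH{\mathcal{H}}
\newcommand\LL{\mathcal{L}}
\newcommand\DD{\mathcal{D}}
\newcommand\ev{\mathcal{E}}
\newcommand\RR{\mathbb{R}}
\newcommand\EE{\mathbb{E}}
\newcommand\bmu{{\bar\mu}}
\newcommand\bnu{{\bar\nu}}
\newcommand\hmu{{\widehat\mu}}
\newcommand\ve{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator*\argmin{argmin}
\DeclareMathOperator\CAT{CAT}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\hull{hull}

\begin{document}

\title[Central limit theorems without stratification]{Central limit theorems for Fr\'echet means without stratification}
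\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a probability measure with finite second moment on a separable Hadamard space, or on a ball of radius less than $\pi/(2\sqrt\kappa)$ in a $\CAT(\kappa)$ space. Its rescaled sample Fr\'echet means converge in distribution if and only if its mean has a one-sided derivative whenever mass is added at finitely many points of the support. The limit is then a Lipschitz image of a Gaussian vector in a Hilbert space. No stratification, local compactness, or entropy bound is assumed. The criterion holds, with a Gaussian limit, for almost every reweighting of any such $\mu$. It holds for every $\mu$ on a $\CAT(0)$ Euclidean complex with finitely many shapes. It fails for a four-point measure on a smoothly stratified Hadamard surface. In addition, the ``immured'' hypothesis is removed from the central limit theorem of Mattingly, Miller, and Tran, and their conjecture on unconfined minimizers is proved under the regularity properties that their argument uses.
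\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Overview}

Draw $n$ independent points from a measure $\mu$ on a space $\MM$ with curvature bounded above. Their Fr\'echet mean $\bmu_n$ approaches the mean $\bmu$ of $\mu$. A central limit theorem (CLT) asserts that
$$Z_n=\sqrt n\,\log_\bmu\bmu_n$$
has a limit law on the tangent cone at $\bmu$.

Mattingly, Miller, and Tran \cite[Theorem~1]{MMT23d} give such a theorem when $\MM$ is smoothly stratified and $\mu$ is localized, amenable, and immured. Amenability is a second-order differentiability condition. A measure is immured if the logarithms of nearby sample means stay in the convex cone spanned by the logarithm of its support. Those authors ask whether this last condition is needed \cite[Remark~3.13]{MMT23d}. They also conjecture that the limit can be computed by a minimization over the whole tangent cone \cite[Conjecture~6.39]{MMT23d}.

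The best one could hope for is that a finite second moment always suffices, at least in nonpositive curvature. This paper determines how much of that is true.
\begin{itemize}
\item The CLT is equivalent to a deterministic first-order property of the mean (Theorem~\ref{t:criterion}).
\item On an arbitrary Hadamard space it holds for almost every measure, and the limit is then Gaussian (Theorem~\ref{t:generic}).
\item On polyhedral spaces it holds for every measure (Theorem~\ref{t:polyhedral}).
\item It can fail, even on a smoothly stratified surface (Theorem~\ref{t:counter}).
\end{itemize}
Theorem~\ref{t:minimizer} treats the two questions from \cite{MMT23d}, also for measures of large support in positive curvature.

\subsection*{Motivations}

CLTs for Fr\'echet means were established on manifolds in \cite{BP03,BP05}. Singular cases came later: open books \cite{HHL13}, planar cones \cite{HMMN15}, and tree and orthant spaces \cite{BLO13,BL18}. The closest work is the series \cite{MMT23b,MMT23c,MMT23d}, from which the notions of escape vector, escape cone, tangential collapse, and distortion are taken. For means that do not move at all, the link between perturbation and sampling is studied in \cite{LTH23}.

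All of these CLTs use a finite-dimensional description of the space. Finite-sample bounds no longer need one. Escande \cite{Esc23} and Brunel and Serres \cite{BS25} proved that $\EE\,d(\bmu_n,\bmu)^2=O(1/n)$ on every Hadamard space. Sch\"otz \cite{Sch26} and Boukhateb, Brunel, and Stromme \cite{BBS26} extended this to balls of radius less than $\pi/(2\sqrt\kappa)$. These bounds identify the scale of the fluctuations but not their law, and it is natural to ask for the law in the same generality.

\subsection*{Methods}

The main step replaces empirical process theory by a histogram. Partition $\MM$ into finitely many cells and condition on the cell containing each sample point. The variance bound of \cite{Sch26} for independent, non-identically distributed points then shows that the positions within the cells contribute little to $Z_n$. What remains is a Lipschitz function of a multinomial vector.

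The rest of the argument adapts three known tools.
\begin{itemize}
\item A theorem of Lytchak and Schroeder \cite{LS07} on affine functions yields a tangential collapse without any stratification.
\item The law of the limit determines the distortion map, for the reason that monotone transport maps are unique \cite{Bre91}. This gives the necessity of the criterion.
\item Metric versions of Rademacher's theorem \cite{Kir94,Lyt05} give the generic statement.
\end{itemize}

\subsection*{Outline}

Section~\ref{s:core} states the results, and Section~\ref{s:prereqs} collects prerequisites. Section~\ref{s:escape} constructs the distortion map, and Section~\ref{s:clt} proves the criterion. Section~\ref{s:existence} decides when the criterion holds. Section~\ref{s:minimizer} treats unconfined minimizers.

\section{Core ideas}\label{s:core}

\subsection{Setting}

Throughout, $(\MM,d)$ is a complete separable geodesic $\CAT(\kappa)$ space, and $\mu$ is a Borel probability measure on it with finite second moment. Write $\rho_y=\frac12d(y,\cdot)^2$. A finite measure $\nu$ has Fr\'echet function $F_\nu=\int\rho_y\,\nu(dy)$, whose minimizer is its mean $\bnu$. Set $F=F_\mu$. The empirical measure of independent points $y_1,\dots,y_n\sim\mu$ is $\mu_n$.

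\begin{defn}
The measure $\mu$ is \emph{moderate} if $\kappa\le0$, or if $\kappa>0$ and $\supp\mu$ lies in a ball of radius less than $\pi/(2\sqrt\kappa)$.
\end{defn}

Moderate measures have unique means \cite{Stu03,Yok16}. Let $T$ be the completed tangent cone at $\bmu$. It is a separable Hadamard space, with metric again written $d$, apex $0$, and pairing
$$\ip XY=\tfrac12\bigl(|X|^2+|Y|^2-d(X,Y)^2\bigr),\qquad |X|=d(0,X).$$
Abbreviate $\log=\log_\bmu$ and $\hmu=\log_\sharp\mu$. The directional derivative of $F$ and the \emph{escape cone} are
$$\nabla F(X)=-\int\ip XY\,\hmu(dY)\ge0,\qquad E=\{X\in T\mid\nabla F(X)=0\}.$$

The \emph{collapse} of a point $y\in\supp\mu$ is the function
$$\LL(y)=\ip{\,\cdot\,}{\log y}\big|_E .$$
By Proposition~\ref{p:collapse}, these functions span a dense subspace of a Hilbert space $V$ of affine functions on $E$, and $\int\LL\,d\mu=0$. Let $N$ be a centered Gaussian vector in $V$ with the covariance of $\LL(y_1)$.

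\subsection{The criterion}

Following \cite{MMT23d}, the \emph{escape vector} of a finitely supported positive measure $\delta=\sum_i\lambda_i\delta_{p_i}$ is
$$\ev(\delta)=\lim_{t\downarrow0}\tfrac1t\log\overline{\mu+t\delta},$$
provided that the limit exists in $T$.

\begin{theorem}\label{t:criterion}
For a moderate measure $\mu$, the following are equivalent.
\begin{enumerate}
\item $Z_n$ converges in distribution in $T$.
\item $\ev(\delta)$ exists for every finitely supported $\delta$ on $\supp\mu$.
\end{enumerate}
In that case a unique Lipschitz map $\HH:V\to E$ satisfies $\ev(\delta)=\HH\bigl(\sum_i\lambda_i\LL(p_i)\bigr)$ for all such $\delta$, and
$$\EE\,d\Bigl(Z_n,\ \HH\Bigl(\frac1{\sqrt n}\sum_{i=1}^n\LL(y_i)\Bigr)\Bigr)^2\longrightarrow0.$$
In particular, $Z_n\to\HH(N)$ in distribution. The map $\HH$ is positively homogeneous, and it is $1$-Lipschitz if $\kappa\le0$.
\end{theorem}

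When these conditions hold, say that $\mu$ \emph{satisfies the CLT}, and call $\HH$ its \emph{distortion map}.

\subsection{Almost every measure}

Fix a moderate measure $\mu_0$. Let $\phi_1,\phi_2,\dots$ be a finite or infinite sequence of bounded Borel functions with dense span in $L^2(\mu_0)$. Let $a_1,a_2,\dots$ be independent real random variables with Lebesgue densities, such that $\sum_j|a_j|\sup|\phi_j|<\infty$ almost surely. Let $\mu_a$ be the probability measure proportional to $\exp(\sum_ja_j\phi_j)\,\mu_0$.

\begin{theorem}\label{t:generic}
For almost every $a$, the measure $\mu_a$ satisfies the CLT. Moreover, its distortion map is a linear map into a convex subcone of the tangent cone that is isometric to a Hilbert space. Hence the limit law is Gaussian.
\end{theorem}

For example, fix finitely many points in any Hadamard space. For Lebesgue-almost every choice of weights on them, the sample mean is asymptotically normal, possibly with degenerate covariance. Non-Gaussian limits, such as the partly sticky ones in \cite{HHL13,HMMN15}, occur only on null sets of reweightings.

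\subsection{Every measure}

\begin{theorem}\label{t:polyhedral}
If $\MM$ is a $\CAT(0)$ Euclidean polyhedral complex with finitely many isometry types of cells, then every probability measure on $\MM$ with finite second moment satisfies the CLT.
\end{theorem}

Local finiteness is not required. The theorem covers tree spaces, orthant spaces, and all separable finite-dimensional $\CAT(0)$ cube complexes. The mean may lie in any cell, and there is no condition on the position of the mass.

\begin{theorem}\label{t:counter}
There is a smoothly stratified Hadamard surface carrying a localized immured measure, uniform on four points, for which $Z_n$ does not converge in distribution.
\end{theorem}

So amenability cannot simply be deleted from \cite[Theorem~1]{MMT23d}.

\subsection{The CLT as a derivative in a space of functions}

In \cite[Proposition~3.5]{MMT23d}, amenability is used to obtain an expansion
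\begin{equation}\label{eq:taylor}
F(x)=F(\bmu)+\nabla F(\log x)+\Lambda(\log x)+o\bigl(d(x,\bmu)^2\bigr),
\end{equation}
where $\Lambda:T\to\RR$ is continuous and $\Lambda(sX)=s^2\Lambda(X)$ for $s\ge0$.

The \emph{Gaussian tangent field} $G$ is the centered, positively homogeneous Gaussian process on $T$ with the covariance of $X\mapsto\ip X{\log y_1}$. A measure is \emph{localized} if it has a unique mean, $F$ is convex near that mean, and almost every point has a unique shortest path to it.

\begin{theorem}\label{t:minimizer}
Suppose that $\MM$ is proper and that $\log$ maps a ball about $\bmu$ homeomorphically onto a ball about $0$, with inverse $\exp$. Suppose also that either
\begin{enumerate}
\item[(a)] $\mu$ is moderate and $G$ has a continuous version, or
\item[(b)] $\mu$ is localized, $F$ is strongly convex near $\bmu$, and a neighborhood of $\bmu$ is doubling.
\end{enumerate}
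Then $Z_n$ converges in distribution if and only if $t^{-1}\log\overline{(1+tf)\mu}$ converges as $t\downarrow0$ for every bounded $f$ with $\int f\,d\mu=0$. In that case the limit of $Z_n$ has the law of the almost sure limit
\begin{equation}\label{eq:unconfined}
\lim_{t\downarrow0}\frac1t\argmin_X\bigl(F(\exp X)-tG(X)\bigr),
\end{equation}
where $X$ ranges over an entire small closed ball about $0$ in $T$.

If \eqref{eq:taylor} holds, then $Z_n$ does converge, and \eqref{eq:unconfined} is the unique minimizer of $\Lambda-G$ on $E$. If in addition $\mu$ is immured, then restricting $X$ to $E\cap\overline{\hull\mu}$ does not change \eqref{eq:unconfined}.
\end{theorem}

Here $\hull\mu$ is the convex cone generated by $\supp\hmu$, and in case (b) means and minimizers may be selected arbitrarily (measurably, for $\bmu_n$). Formula \eqref{eq:unconfined} is Conjecture~6.39 of \cite{MMT23d}, and it holds without the immured hypothesis.

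\begin{remark}
The hypotheses in (b) are properties that \cite{MMT23d} uses for smoothly stratified spaces and amenable measures: local exponential maps, the covering estimate in its Section~4.2, and the uniform convexity in its Lemma~3.6. They are listed explicitly because the definitions there do not imply all of them. On the circle, the density $(1+\frac12\cos\theta+\frac12\cos2\theta)/2\pi$ is localized, amenable, and immured. Yet $F'(x)=\frac12\sin x\,(1-\cos x)$, so its mean is smeary and $Z_n$ is not tight \cite{HH15}. Such measures are not treated here.
\end{remark}

\section{Geometric and probabilistic prerequisites}\label{s:prereqs}

Until Section~\ref{b:localized}, $\mu$ is moderate. If $\kappa>0$, rescale so that $\kappa=1$. A measure on a closed ball of radius less than $\pi/2$ has a unique mean, which lies in that ball \cite[Theorem~B]{Yok16}. Such balls are convex. So $\MM$ may be replaced by a closed ball of radius $r<\pi/2$ slightly larger than one containing $\supp\mu$. This changes neither the means that occur nor their tangent cones.

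\subsection{Comparison estimates}

The first variation formula \cite[Corollary~II.3.6]{BH99} says that $\rho_y$ has right derivative $-\ip X{\log_py}$ along a geodesic leaving $p$ with velocity $X$. For a signed measure $\sigma$ of total mass zero, set
$$\|\sigma\|=\sup\Bigl\{\int h\,d\sigma\Bigm|h\text{ is $1$-Lipschitz}\Bigr\}.$$

\begin{lemma}\label{l:comparison}
There are constants $\alpha,\beta>0$ and $c\ge0$, with $\alpha=\beta=1$ and $c=0$ if $\kappa\le0$, such that the following hold for all points and all probability measures $\nu,\nu'$ with finite second moment.
\begin{enumerate}
\item[(a)] $\log_p$ is $\beta$-Lipschitz.
\item[(b)] $y\mapsto\rho_y(x)-\rho_y(x')$ is $\beta\,d(x,x')$-Lipschitz.
\item[(c)] $\rho_y(x)-\rho_y(p)+\ip{\log_px}{\log_py}\ge-c\,d(p,x)^2$.
\item[(d)] $F_\nu(x)-F_\nu(\bnu)\ge\frac\alpha2d(x,\bnu)^2$.
\item[(e)] $d(\bnu,\bnu')\le\frac\beta\alpha\|\nu-\nu'\|$.
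\end{enumerate}
\end{lemma}

\begin{proof}
For $\kappa\le0$ these are standard \cite{BH99,Stu03}. For $\kappa=1$ they are essentially in \cite{BBS26,Sch26}, and a short derivation follows.

Let $a=d(p,x)$, $s=d(p,y)$, and $\theta=\angle_p(x,y)$. Then
\begin{equation}\label{eq:cos}
\cos d(x,y)\le\cos a\cos s+\sin a\sin s\cos\theta.
\end{equation}
This is hinge comparison when the perimeter is less than $2\pi$. Otherwise it holds because the third side of the spherical hinge is at most $2\pi-a-s\le d(x,y)$. Hence
$$\tfrac12d(x,y)^2\ge1-\cos(a-s)+\sin a\sin s\,(1-\cos\theta).$$
As $a,s\le2r<\pi$, this gives (a). Part (b) follows from (a) by differentiating $\rho_y-\rho_{y'}$ along the geodesic from $x$ to $x'$.

Convexity of $\frac12\arccos^2$ and \eqref{eq:cos} give
\begin{equation}\label{eq:cot}
\rho_y(x)-\rho_y(p)\ge(1-\cos a)\,s\cot s-\frac{\sin a}a\ip{\log_px}{\log_py},
\end{equation}
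which implies (c). For (d), take $p=\bnu$, so that $\int\ip X{\log_py}\,\nu(dy)\le0$ for all $X$. Apply \eqref{eq:cos} with $x$ the center of the ball, multiply by $s/\sin s\ge1$, and integrate. The result is $\int s\cot s\,d\nu\ge\cos r$. Integrating \eqref{eq:cot} now gives $F_\nu(x)-F_\nu(\bnu)\ge(1-\cos a)\cos r$ for every $x$, which proves (d). For (e), add the inequalities (d) for $\nu$ at $\bnu'$ and for $\nu'$ at $\bnu$, and apply (b).
\end{proof}

Set $\gamma=\alpha/\beta^2$.

\subsection{Tangential collapse}

The function $\ip{\,\cdot\,}Y$ on $T$ is concave, being the limit of $s^{-1}(\rho_{sY}(0)-\rho_{sY})$ as $s\to\infty$. By Lemma~\ref{l:comparison}(b) applied in $T$, the difference $\ip{\,\cdot\,}Y-\ip{\,\cdot\,}{Y'}$ is $d(Y,Y')$-Lipschitz.

A function is \emph{affine} if it is affine along every geodesic. Lytchak and Schroeder \cite[Section~4]{LS07} proved that the Lipschitz affine functions on a $\CAT(0)$ space, modulo constants, form a Hilbert space under the Lipschitz norm. On $E$, normalize such functions to vanish at $0$.

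Let $\DD$ be the space of bounded Borel functions $f$ with $\int f\,d\mu=0$. For $f\in\DD$, put
$$\ell_f(X)=\int f(y)\ip X{\log y}\,\mu(dy),\qquad\LL f=\int f\LL\,d\mu=\ell_f|_E.$$

\begin{prop}\label{p:collapse}
The cone $E$ is closed and convex, and $\ip{\,\cdot\,}Y|_E$ is affine for every $Y\in\supp\hmu$. Let $V$ be the closed linear span of these functions. Then $V$ is a separable Hilbert space, $\int\LL\,d\mu=0$, the subspace $\LL\DD$ is dense in $V$, and $N$ has full support.
\end{prop}

\begin{proof}
The function $\nabla F$ is continuous, convex, and nonnegative, so its zero set is closed and convex. Let $X_s$ be a geodesic in $E$. The quantity
$$\ip{X_s}Y-(1-s)\ip{X_0}Y-s\ip{X_1}Y$$
is nonnegative, is continuous in $Y$, and has $\hmu$-integral zero. It therefore vanishes on $\supp\hmu$.

The map $Y\mapsto\ip{\,\cdot\,}Y|_E$ is $1$-Lipschitz into the Hilbert space of affine functions. So $V$ is separable and $\LL\in L^2(\mu;V)$. Its integral is $-\nabla F|_E=0$.

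Suppose that $\xi\in V$ is orthogonal to $\LL\DD$, or that $\xi$ is in the kernel of the covariance of $N$. Then the inner product of $\xi$ with $\LL(y)$ is almost surely constant, hence zero. By continuity $\xi$ is orthogonal to all the spanning functions, so $\xi=0$.
\end{proof}

In particular $\LL$ is $\beta$-Lipschitz on $\supp\mu$. For $\xi\in V$, the value at $X\in E$ is written $\xi(X)$, so that $|\xi(X)-\xi(X')|\le\|\xi\|\,d(X,X')$.

\subsection{A variance bound}

The next lemma is due to Sch\"otz \cite{Sch26}, with better constants when $\kappa>0$. The method of proof goes back to \cite{Esc23,BS25}.

\begin{lemma}\label{l:variance}
Let $y_1,\dots,y_n$ be independent, with laws $\nu_1,\dots,\nu_n$ of finite second moment, and let $y_1',\dots,y_n'$ be an independent copy. If $b$ is the mean of $\frac1n\sum_i\delta_{y_i}$ and $\nu=\frac1n\sum_i\nu_i$, then
$$\EE\,d(b,\bnu)^2\le\frac{\beta^2}{2\alpha^2n^2}\sum_i\EE\,d(y_i,y_i')^2.$$
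\end{lemma}

\begin{proof}
Add the inequalities of Lemma~\ref{l:comparison}(d) for the two measures and take expectations:
$$\alpha\,\EE\,d(b,\bnu)^2\le\frac1n\sum_i\EE\bigl[\rho_{y_i'}(b)-\rho_{y_i}(b)\bigr].$$
Let $b^i$ be the sample mean after $y_i$ is replaced by $y_i'$. By symmetry, the $i$th expectation equals
$$\tfrac12\EE\bigl[\rho_{y_i'}(b)-\rho_{y_i'}(b^i)-\rho_{y_i}(b)+\rho_{y_i}(b^i)\bigr].$$
By Lemma~\ref{l:comparison}(b) and (e), this is at most $\frac{\beta^2}{2\alpha n}\EE\,d(y_i,y_i')^2$.
\end{proof}

\section{Escape vectors and distortion}\label{s:escape}

\subsection{Perturbation by densities}

For $f\in\DD$ write $\|f\|=\|f\mu\|$. Since $\|f\|\le\int|f(y)|\,d(y,\bmu)\,\mu(dy)$, the space $\DD$ is separable in this seminorm. Whenever $1+tf\ge0$, set
$$x_t(f)=\overline{(1+tf)\mu},\qquad\ev_t(f)=\tfrac1t\log x_t(f).$$
By Lemma~\ref{l:comparison}(a) and (e),
\begin{equation}\label{eq:lip}
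d(\ev_tf,\ev_tf')\le\gamma^{-1}\|f-f'\|.
\end{equation}

\begin{lemma}\label{l:dense}
Condition (2) of Theorem~\ref{t:criterion} holds if and only if $\ev_t(f)$ converges as $t\downarrow0$ for all $f\in\DD$. It suffices to check this on a dense subset of $\DD$. In that case $\ev(\delta)=\lim_k\lim_t\ev_t(f_k)$ whenever $\|f_k\mu-(\delta-|\delta|\mu)\|\to0$, where $|\delta|$ is the mass of $\delta$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ consist of the signed measures $\lambda(\nu-\mu)$, where $\lambda\ge0$ and $\nu$ is a probability measure on $\supp\mu$ with finite second moment. For $\sigma\in\mathcal S$ and small $t$, the vectors $t^{-1}\log\overline{\mu+t\sigma}$ obey the bound \eqref{eq:lip}. As $T$ is complete, the set of $\sigma$ for which they converge is closed in $\mathcal S$, and the limit is Lipschitz on it.

The measures $\delta-|\delta|\mu$ are dense in $\mathcal S$. So are the measures $f\mu$, because a point mass in $\supp\mu$ is a limit of normalized restrictions of $\mu$ to small balls. Finally, $\mu+t\delta$ is proportional to $\mu+t'(\delta-|\delta|\mu)$ with $t'=t/(1+t|\delta|)$.
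\end{proof}

The following estimate takes the place of a Taylor expansion. Fix $f\in\DD$ and put
$$\Phi_t(x)=t^{-2}\bigl(F(x)-F(\bmu)\bigr)-\ell_f(t^{-1}\log x).$$

\begin{lemma}\label{l:key}
If $F(x)-F(\bmu)\le Kt^2$, then $X=t^{-1}\log x$ satisfies $|X|=O(1)$, $\nabla F(X)=O(t)$, and
\begin{equation}\label{eq:key}
\tfrac\gamma2\,d(X,\ev_tf)^2\le\Phi_t(x)-\Phi_t(x_t(f))+O(t).
\end{equation}
The implied constants depend only on $K$, $f$, and $\mu$. The point $x_t(f)$ satisfies the hypothesis with $K=\|f\|^2/\gamma$.
\end{lemma}

\begin{proof}
By minimality and Lemma~\ref{l:comparison}(b) and (e),
$$F(x_t(f))-F(\bmu)\le t\beta\|f\|\,d(x_t(f),\bmu)\le t^2\|f\|^2/\gamma,$$
which is the last claim. The bound on $|X|$ is Lemma~\ref{l:comparison}(d). The remainder
\begin{equation}\label{eq:remainder}
R_y(x)=\rho_y(x)-\rho_y(\bmu)+\ip{\log x}{\log y}
\end{equation}
is at least $-ct^2|X|^2$, and its $\mu$-integral is $F(x)-F(\bmu)-t\nabla F(X)$. Since $\nabla F\ge0$, it follows that $\nabla F(X)=O(t)$ and $\int|R_y(x)|\,\mu(dy)=O(t^2)$. Because $f$ is bounded,
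$$F_{(1+tf)\mu}(x)-F_{(1+tf)\mu}(\bmu)=t^2\Phi_t(x)+O(t^3).$$
The same holds at $x_t(f)$. Now apply Lemma~\ref{l:comparison}(d) to $(1+tf)\mu$, followed by (a).
\end{proof}

\subsection{Monotone maps}

\begin{defn}
A map $\HH:V\to E$ with $\HH(0)=0$ is \emph{monotone} if some function $q:V\to\RR$ with $q(0)=0$ satisfies
\begin{equation}\label{eq:monotone}
q(\xi')-\xi(\HH\xi')\ \ge\ q(\xi)-\xi(\HH\xi)+\tfrac\gamma2\,d(\HH\xi,\HH\xi')^2
\end{equation}
for all $\xi,\xi'\in V$.
\end{defn}

Adding \eqref{eq:monotone} to the same inequality with $\xi$ and $\xi'$ exchanged gives the first of the bounds
\begin{equation}\label{eq:Hlip}
\gamma\,d(\HH\xi,\HH\xi')\le\|\xi-\xi'\|,\qquad q(\xi)-q(\xi')\le\|\xi\|\,d(\HH\xi,\HH\xi').
\end{equation}
The second is immediate from \eqref{eq:monotone}. So $\HH$ is Lipschitz, and $q$ is locally Lipschitz with at most quadratic growth.

\begin{prop}\label{p:distortion}
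Suppose that $t_k\downarrow0$ and that $\ev_{t_k}(f)$ converges for every $f\in\DD$. Then the limit is $\HH(\LL f)$ for a unique monotone map $\HH$.
\end{prop}

\begin{proof}
Call the limit $h(f)$. It lies in $E$ by Lemma~\ref{l:key}. Let
$$q(f)=\limsup_k\,t_k^{-2}\bigl(F(x_{t_k}(f))-F(\bmu)\bigr),$$
which is finite. Inequality \eqref{eq:key} with $x=x_{t_k}(f')$ gives
$$q(f')-\LL f(h(f'))\ge q(f)-\LL f(h(f))+\tfrac\gamma2\,d(h(f),h(f'))^2.$$
The bounds \eqref{eq:Hlip} follow as before. They show that $h(f)$ and $q(f)$ depend only on $\LL f$, and that both extend continuously from the dense subspace $\LL\DD$ to $V$.
\end{proof}

\begin{prop}\label{p:rigid}
If $\HH$ and $\HH'$ are monotone and $\HH(N)$ has the same law as $\HH'(N)$, then $\HH=\HH'$.
\end{prop}

\begin{proof}
By the gluing lemma there is a copy $N'$ of $N$, defined jointly with $N$, such that $\HH(N')=\HH'(N)$ almost surely. Put $\xi=N$ and $\xi'=N'$ in \eqref{eq:monotone} and take expectations. The terms involving $q$ cancel, leaving
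$$\EE\bigl[N(\HH N)-N(\HH'N)\bigr]\ge\tfrac\gamma2\,\EE\,d(\HH N,\HH'N)^2.$$
Exchanging $\HH$ and $\HH'$ changes the sign of the left side. Hence $\HH N=\HH'N$ almost surely. Both maps are continuous, and $N$ has full support.
\end{proof}

\section{Geometric central limit theorem}\label{s:clt}

In this section $t=n^{-1/2}$ and $\xi_n=n^{-1/2}\sum_i\LL(y_i)$. Constants $C$ depend only on $\alpha$ and $\beta$.

\subsection{Histograms}

Let $P=\{A_1,\dots,A_m\}$ be a Borel partition of $\MM$, up to a null set, into cells of positive measure. Let $e_j=\EE\,d(y,y')^2$ for independent $y,y'\sim\mu(\,\cdot\mid A_j)$, and set $e(P)^2=\sum_j\mu(A_j)e_j$.

Given $f\in\DD$ and $\ve>0$, the partition can be chosen so that $e(P)\le\ve$ and $\|f-f_P\|\le\ve$, where $f_P$ is the conditional expectation of $f$ given $P$. To do so, take a compact set outside which $1+d(\cdot,\bmu)^2$ has small integral. Cut it into finitely many pieces of small diameter on which $f$ varies little, and use its complement as the last cell.

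The \emph{histogram} of the sample is
$$f_n=\sqrt n\sum_j\Bigl(\frac{\mu_n(A_j)}{\mu(A_j)}-1\Bigr)1_{A_j}.$$
It lies in the finite-dimensional space $\DD_P$ of $P$-measurable elements of $\DD$. By the multinomial CLT, it converges in law to a nondegenerate Gaussian on $\DD_P$. Its fourth moments are bounded.

Let $\mathcal G_n$ be the $\sigma$-algebra that records the cell containing each $y_i$. Given $\mathcal G_n$, the $y_i$ are independent, and the average of their laws is $(1+tf_n)\mu$. Lemma~\ref{l:variance} therefore gives
\begin{equation}\label{eq:hist}
\EE\bigl[d(Z_n,\ev_tf_n)^2\bigm|\mathcal G_n\bigr]\le C\sum_j\mu_n(A_j)e_j.
\end{equation}

\subsection{Convergence}

\begin{prop}\label{p:subsequence}
Suppose that $\ev_t(f)\to\HH(\LL f)$ for all $f\in\DD$ as $n\to\infty$ along a subsequence, with $\HH$ monotone. Then along that subsequence $\EE\,d(Z_n,\HH\xi_n)^2\to0$, and $Z_n\to\HH(N)$ in law.
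\end{prop}

\begin{proof}
Fix $P$ and compare $Z_n$ successively with $\ev_tf_n$, $\HH(\LL f_n)$, and $\HH\xi_n$.

First, \eqref{eq:hist} gives $\EE\,d(Z_n,\ev_tf_n)^2\le Ce(P)^2$.

Second, by \eqref{eq:lip} the convergence $\ev_t\to\HH\circ\LL$ is uniform on compact subsets of $\DD_P$. So $d(\ev_tf_n,\HH\LL f_n)\to0$ in probability. This distance is at most $C\|f_n\|$, so it also tends to $0$ in $L^2$.

Third, $\LL f_n=n^{-1/2}\sum_i\LL_P(y_i)$, where $\LL_P$ is the conditional expectation of $\LL$ given $P$. Hence
$$\EE\|\xi_n-\LL f_n\|^2=\int\|\LL-\LL_P\|^2d\mu\le\beta^2e(P)^2.$$

Since $\HH$ is Lipschitz, $\limsup\EE\,d(Z_n,\HH\xi_n)^2\le Ce(P)^2$, and $e(P)$ can be made arbitrarily small. Finally, $\xi_n\to N$ in law by the CLT in Hilbert space.
\end{proof}

\subsection{The converse}

\begin{lemma}\label{l:compact}
If the sequence $Z_n$ is tight, then for each $f\in\DD$ the sequence $\ev_{1/\sqrt n}(f)$ is relatively compact in $T$.
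\end{lemma}

\begin{proof}
Fix $\ve>0$, and choose $P$ with $e(P)\le\ve$ and $\|f-f_P\|\le\ve$. Consider the $\mathcal G_n$-measurable event
$$\Omega_n=\bigl\{\|f_n-f_P\|<\ve\text{ and }\mu_n(A_j)\le2\mu(A_j)\text{ for all }j\bigr\}.$$
The limit law of $f_n$ is nondegenerate, so $\Omega_n$ has probability at least some $p>0$ for all large $n$. On $\Omega_n$, the bounds \eqref{eq:hist} and \eqref{eq:lip} and Chebyshev's inequality show that $d(Z_n,\ev_tf)\le C\ve$ with conditional probability at least $\frac12$.

Choose a compact set $K$ that contains each $Z_n$ with probability greater than $1-p/2$. For large $n$, the events $Z_n\in K$ and $d(Z_n,\ev_tf)\le C\ve$ must intersect. So the deterministic point $\ev_tf$ lies within $C\ve$ of $K$. As $\ve$ was arbitrary, the sequence is totally bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
Assume (2). Lemma~\ref{l:dense} and Propositions~\ref{p:distortion} and~\ref{p:subsequence} give (1), the map $\HH$, and the mean-square approximation. The formula for $\ev(\delta)$ follows from Lemma~\ref{l:dense} and $\int\LL\,d\mu=0$. It determines $\HH$ because the vectors $\int\LL\,d\delta$ are dense in $V$. Homogeneity follows from $\ev_t(sf)=s\,\ev_{st}(f)$. The Lipschitz constant is at most $1/\gamma$, which is $1$ if $\kappa\le0$.

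Assume (1), so that $Z_n$ is tight. Use Lemma~\ref{l:compact}, separability of $\DD$, and \eqref{eq:lip}. Every subsequence then has a further subsequence along which $\ev_{1/\sqrt n}(f)$ converges for all $f$. The limit is $\HH(\LL f)$ with $\HH$ monotone, and by Proposition~\ref{p:subsequence}, $\HH(N)$ has the limit law of $Z_n$. By Proposition~\ref{p:rigid}, $\HH$ does not depend on the subsequence. So $\ev_{1/\sqrt n}(f)$ converges.

For general $t\downarrow0$, let $s=\lceil t^{-2}\rceil^{-1/2}$. Then $t/s\to1$ and $\ev_t(f)=\frac st\ev_s(\frac tsf)$, so $\ev_t(f)$ converges by \eqref{eq:lip}. Lemma~\ref{l:dense} gives (2).
\end{proof}

\section{Existence of escape vectors}\label{s:existence}

\subsection{Generic measures}

The next lemma is a form of Rademacher's theorem with curvature bounded above; compare \cite{Lyt05}.

\begin{lemma}\label{l:rademacher}
Let $u:\RR^k\to\MM$ be locally Lipschitz. For almost every $z$, the limit $D(v)=\lim_{t\downarrow0}t^{-1}\log_{u(z)}u(z+tv)$ exists for all $v\in\RR^k$, and $d(Dv,Dv')=|D(v-v')|$.
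\end{lemma}

\begin{proof}
By Kirchheim's theorem \cite{Kir94}, for almost every $z$ there is a seminorm $\mathfrak n$ with
$$d\bigl(u(z+w),u(z+w')\bigr)=\mathfrak n(w-w')+o(|w|+|w'|).$$
Fix a rational vector $v$ and a countable dense set of points $p\in\MM$. On a line $u_s=u(z+sv)$, let $g(s)=\sup_p\bigl(-\frac d{ds}d(p,u_s)\bigr)$. For $s<s'$,
$$d(u_s,u_{s'})=\sup_p\bigl(d(p,u_s)-d(p,u_{s'})\bigr)\le\int_s^{s'}g.$$
Lebesgue differentiation and Fubini's theorem give $g(0)\ge\mathfrak n(v)$ for almost every $z$. Fix $z$ for which this holds for all rational $v$.

Suppose $\mathfrak n(v)>0$, and let $0<\ve<1$. Choose $p$ with $-\frac d{ds}d(p,u_s)|_{s=0}\ge(1-\ve)\mathfrak n(v)$. Then $p\ne u_0$, and the comparison angle at $u_0$ between $p$ and $u_t$ has cosine at least $1-\ve-o(1)$. Let $\eta$ be the geodesic from $u_0$ to $p$ with speed $\mathfrak n(v)$. Triangle comparison gives
$$\limsup_{t\downarrow0}\,t^{-1}d(u_t,\eta(t))\le\sqrt{2\ve}\,\mathfrak n(v).$$
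If $\mathfrak n(v)=0$, the same holds for the constant geodesic.

Since $\log_{u_0}$ is Lipschitz and $\ve$ is arbitrary, $t^{-1}\log_{u_0}u_t$ is Cauchy. For two geodesics leaving $u_0$, the ratio $t^{-1}d(\eta(t),\eta'(t))$ tends to the distance between their velocities. It follows that
$$d(Dv,Dv')=\lim_{t\downarrow0}t^{-1}d\bigl(u(z+tv),u(z+tv')\bigr)=\mathfrak n(v-v')$$
for rational $v,v'$. The Lipschitz bound extends this to all $v,v'$, and taking $v'=0$ shows that $\mathfrak n=|D|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:generic}]
Fix $k$ and freeze the $a_j$ with $j>k$. By Lemma~\ref{l:comparison}(e), the mean of $\mu_a$ is a locally Lipschitz function of $(a_1,\dots,a_k)$. The conclusion of Lemma~\ref{l:rademacher} is a Borel condition on $a$, since it can be tested with rational $t$, $v$, and $v'$. By Fubini's theorem it holds almost surely, for all $k$ at once. Fix such an $a$ and put $\mu=\mu_a$.

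For $v\in\RR^k$, let $f_v=\sum_jv_j(\phi_j-\int\phi_j\,d\mu)$. Then $\|\mu_{a+tv}-(1+tf_v)\mu\|=O(t^2)$, so $\ev_t(f_v)\to D(v)$. The functions $f_v$ are dense in $\DD$, because the $L^2(\mu)$ norm dominates a multiple of $\|\cdot\|$. By Lemma~\ref{l:dense} and Theorem~\ref{t:criterion}, $\mu$ satisfies the CLT.

The identity $d(\HH\xi,\HH\xi')=|\HH(\xi-\xi')|$ holds on a dense subspace of $V$, hence on all of $V$. So $|\HH|$ is a continuous seminorm, and $\HH$ embeds the completed quotient of $V$ isometrically into $T$. Segments map to geodesics, so the image is convex. The $\CAT(0)$ midpoint inequality gives
$$|\HH(\xi+\xi')|^2+|\HH(\xi-\xi')|^2\le2|\HH\xi|^2+2|\HH\xi'|^2.$$
Substituting $\xi+\xi'$ and $\xi-\xi'$ for $\xi$ and $\xi'$ gives the reverse inequality. Thus the completed quotient is a Hilbert space, and $\HH$ is the quotient map onto a dense subspace of it.
\end{proof}

\subsection{Second-order expansions}

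\begin{prop}\label{p:taylor}
Suppose that \eqref{eq:taylor} holds and that every sufficiently short vector in $T$ is a logarithm. Then $\mu$ satisfies the CLT, and $\HH(\xi)$ is the unique minimizer of $\Lambda-\xi$ on $E$.
\end{prop}

\begin{proof}
Fix $f\in\DD$, and set
$$X_t=\ev_t(f),\qquad\Psi_t=t^{-1}\nabla F+\Lambda-\ell_f,\qquad m_t=\Psi_t(X_t).$$
By \eqref{eq:taylor}, $\Phi_t(x)=\Psi_t(t^{-1}\log x)+o(1)$ uniformly for $d(x,\bmu)=O(t)$. In particular, $m_t$ is bounded.

For $s\le t$, choose $x$ with $\log x=tX_s$. Since $\nabla F(X_s)=O(s)$, the expansion gives $F(x)-F(\bmu)=O(t^2)$. Also $\Psi_t\le\Psi_s$, because $\nabla F\ge0$. Hence \eqref{eq:key} yields
$$\tfrac\gamma2\,d(X_s,X_t)^2\le m_s-m_t+o(1)$$
as $t\to0$, uniformly in $s\le t$. This forces $\liminf m_s\ge\limsup m_t$. So $m_t$ converges, and therefore $X_t$ is Cauchy. This proves the CLT.

Now let $X\in E$, and apply \eqref{eq:key} to a point with $\log x=tX$. Since $m_t\ge\Lambda(X_t)-\ell_f(X_t)$, the limiting inequality for $\xi=\LL f$ is
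$$\Lambda(X)-\xi(X)\ge\Lambda(\HH\xi)-\xi(\HH\xi)+\tfrac\gamma2\,d(X,\HH\xi)^2.$$
It extends to all $\xi\in V$ by continuity.
\end{proof}

\begin{example}
Without the immured hypothesis, the limit can leave $\hull\mu$. In $\mathbb H^2\times\RR$, take an orthonormal frame $e_1,e_2,e_3$ with $e_3$ tangent to $\RR$. Let $\mu$ be uniform on $\exp(\pm e_1)$ and $\exp(\pm(e_2+e_3))$. The Hessian of $F$ is $\operatorname{diag}(h,h,1)$, where $h=(1+\coth1)/2>1$. Its inverse sends $e_2+e_3$ out of the plane $\hull\mu$, so the limit of $Z_n$ lies outside that plane almost surely. Thus the confined formula of \cite[Theorem~6.38]{MMT23d} does need the immured hypothesis, although the CLT does not.
\end{example}

\subsection{Polyhedral spaces}

\begin{proof}[Proof of Theorem~\ref{t:polyhedral}]
Subdivide so that $\MM$ is simplicial. Two facts from \cite[Chapter~I.7]{BH99} are needed. First, $\log$ maps some ball $B(\bmu,2\ve)$ isometrically onto the corresponding ball in $T$; identify the two. Second, a geodesic of length at most $l$ is a concatenation of at most $m(l)$ segments, each contained in a simplex. By Proposition~\ref{p:taylor} it suffices to prove \eqref{eq:taylor}. Let $R_y$ be the remainder \eqref{eq:remainder}.

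\emph{Step 1: $R_y$ is $2\lambda t$-Lipschitz on $B(\bmu,t)$ for $t\le\ve$, where $\lambda=\max\{1,d(y,\bmu)/\ve\}$.}
Let $z$ be the point a fraction $1/\lambda$ of the way from $\bmu$ to $y$. It lies in the conical ball, so $R_z(x)=\frac12d(x,\bmu)^2$ there. As $\log y=\lambda\log z$, the function $R_y-\lambda R_z$ differs from $\rho_y-\lambda\rho_z$ by a constant.

Given $x\in B(\bmu,t)$, let $w$ be the point a fraction $1/\lambda$ of the way from $x$ to $y$. Convexity of the metric gives $d(w,z)\le t$. The derivative of $\rho_y-\lambda\rho_z$ at $x$ in a unit direction $\theta$ is
$$\lambda\bigl(\ip\theta{\log_xz}-\ip\theta{\log_xw}\bigr),$$
which is at most $\lambda t$ in absolute value. Since $\lambda R_z$ is also $\lambda t$-Lipschitz on the ball, the claim follows.

\emph{Step 2: for fixed $y$, the functions $X\mapsto t^{-2}R_y(tX)$ converge uniformly on the unit ball of $T$.}
Let $\sigma$ be a closed simplex containing $\bmu$. For $x\in\sigma$, the distance $d(x,y)$ is the least length of a broken line from $x$ to $y$ through a chain of simplices that starts with $\sigma$. The number of simplices in the chain is bounded independently of $x$ and $\sigma$.

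Up to isometry there are only finitely many such chains, with their gluings and the marked points $\bmu$ and $y$. For each chain, the least length is a semialgebraic function of $x$. Therefore $\rho_y|_\sigma$ is semialgebraic. Moreover, up to isometry of $(\sigma,\bmu)$, only finitely many functions $\rho_y|_\sigma$ occur as $\sigma$ varies. Each one determines $R_y|_\sigma$, by first variation.

For $X$ tangent to $\sigma$, the function $t\mapsto t^{-2}R_y(tX)$ is semialgebraic, and it is bounded by Step~1. So it has a limit $\Lambda_y(X)$ as $t\downarrow0$. By the Lipschitz bound in Step~1, the convergence is uniform on the compact unit ball of the tangent cone of $\sigma$. There are finitely many cases, so it is uniform on the unit ball of $T$.

\emph{Step 3: integration.}
By Step~1, $|t^{-2}R_y(tX)|\le2\max\{1,d(y,\bmu)/\ve\}$ for $|X|\le1$, and this bound is $\mu$-integrable. Dominated convergence gives \eqref{eq:taylor} with $\Lambda=\int\Lambda_y\,\mu(dy)$, which is Lipschitz on the unit ball.
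\end{proof}

\subsection{A measure with no CLT}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $s_j=e^{-j^2}$. The intervals $I_j=[s_j/j,\,js_j]$ are disjoint. Choose a smooth function $k:(0,\infty)\to[0,1]$ that equals $0$ on $I_j$ for odd $j$ and $1$ on $I_j$ for even $j$. Give $\RR^2$ the metric
$$w(v)^2du^2+dv^2,\qquad w(v)=1+\int_0^{|v|}(|v|-s)\,k(s)\,ds.$$
The function $w$ is even, convex, of class $C^{1,1}$, and smooth away from $0$. Mollifying it gives complete smooth metrics of curvature $-w''/w\le0$ whose distance functions converge to $d$. So $\MM$ is a Hadamard space.

The geodesic equation has locally Lipschitz coefficients, so every exponential map is a homeomorphism. The axis $v=0$ and the two open half-planes are convex and smooth. Thus $\MM$ is smoothly stratified.

Let $\mu$ be uniform on $(\pm1,0)$ and $(0,\pm1)$. By symmetry its mean is the origin. It is localized because $\kappa=0$, and it is immured because $\hull\mu=T$.

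Fix $K$ and consider the strip $|v|\le Ks_j$. As $j\to\infty$, on this strip
$$w(v)=1+o(s_j^2)\ \text{ for odd }j,\qquad w(v)=\cosh v+o(s_j^2)\ \text{ for even }j.$$
The functions $1$ and $\cosh v$ define the Euclidean and hyperbolic planes. The strip is convex in all three metrics, since truncating $v$ does not increase length. So distances in the strip agree with the model distances up to a factor $1+o(s_j^2)$. The Euclidean and hyperbolic Pythagorean theorems give
$$d\bigl((0,v),(\pm1,0)\bigr)^2=1+A_jv^2+o(s_j^2),$$
where $A_j=1$ for odd $j$ and $A_j=\coth1$ for even $j$.

Take $\delta=\delta_{(0,1)}$ and $t=s_j$. By symmetry, the mean of $\mu+t\delta$ is a point $(0,v_t)$, and $v_t=O(t)$ by Lemma~\ref{l:comparison}(e). For $v=O(t)$,
$$2F_{\mu+t\delta}(0,v)=1+t+\tfrac12(A_j+1)v^2-2tv+o(t^2).$$
Hence $v_t/t=2/(A_j+1)+o(1)$. This tends to $1$ along odd $j$ and to $1-e^{-2}$ along even $j$. So $\ev(\delta)$ does not exist, and by Theorem~\ref{t:criterion}, $Z_n$ has no limit law.
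\end{proof}

\section{Unconfined minimizers}\label{s:minimizer}

This section proves Theorem~\ref{t:minimizer}. Under its hypotheses the unit sphere of $T$ is compact.

On $E$, the processes $G$ and $X\mapsto N(X)$ have the same covariance. So when $G$ is continuous, $G|_E$ and $N$ have the same law as continuous functions. The space $V$ injects continuously into the continuous functions on the unit ball of $E$. Hence $G|_E\in V$ almost surely, and we may take $N=G|_E$.

\subsection{Moderate measures}

Assume (a). The equivalence in Theorem~\ref{t:minimizer} follows from Theorem~\ref{t:criterion} and Lemma~\ref{l:dense}. The assertion about $\Lambda$ will follow from Proposition~\ref{p:taylor}. It remains to show that \eqref{eq:unconfined} equals $\HH(N)$ when $\mu$ satisfies the CLT.

Let $z_t$ minimize $F-tG\circ\log$ on the ball. Then
$$F(z_t)-F(\bmu)\le tG(\log z_t)=O\bigl(t\,d(z_t,\bmu)\bigr),$$
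so $F(z_t)-F(\bmu)=O(t^2)$ by Lemma~\ref{l:comparison}(d). By Lemma~\ref{l:key}, the vectors $X_t=t^{-1}\log z_t$ are bounded, and each limit point $X$ lies in $E$.

For $f\in\DD$ and small $t$, minimality gives
$$t^{-2}\bigl(F(z_t)-F(x_t(f))\bigr)\le G(X_t)-G(\ev_tf).$$
Insert this into \eqref{eq:key} and pass to the limit:
$$\tfrac\gamma2\,d(X,\HH\LL f)^2\le(N-\LL f)(X)-(N-\LL f)(\HH\LL f)\le\|N-\LL f\|\,d(X,\HH\LL f).$$
Letting $\LL f\to N$ shows that $X=\HH(N)$.

\subsection{Localized measures}\label{b:localized}

Assume (b), and let $\gamma$ now denote the modulus of strong convexity of $F$ near $\bmu$. Propositions~\ref{p:collapse} and~\ref{p:rigid} remain valid, since they use only $\nabla F\ge0$ and the finite second moment of $\hmu$. The argument uses epigraphical limits, as in constrained $M$-estimation \cite{Gey94}.

\emph{Step 1: first-order behavior.}
For unit vectors $\theta,\theta'$, the comparison angle at $\bmu$ between $\exp t\theta$ and $\exp t\theta'$ is continuous in $(\theta,\theta')$. It decreases to $\angle(\theta,\theta')$ as $t\downarrow0$, and by Dini's theorem it does so uniformly. Comparison angles are monotone in each radius separately, so
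\begin{equation}\label{eq:isometry}
t^{-1}d(\exp tX,\exp tX')\to d(X,X')
\end{equation}
uniformly on bounded sets. Set
$$g_{t,X}(y)=-t^{-1}\bigl(\rho_y(\exp tX)-\rho_y(\bmu)\bigr).$$
If $y$ has a unique shortest path to $\bmu$, then $g_{t,X}(y)\to\ip X{\log y}$ by first variation \cite[Proposition~2.5]{MMT23b}. By \eqref{eq:isometry} this convergence is uniform for bounded $X$. It is dominated by a multiple of $1+d(y,\bmu)$, so it also holds in $L^2(\mu)$, uniformly for bounded $X$.

\emph{Step 2: limits of the rescaled Fr\'echet function.}
Put $Q_t(X)=t^{-2}(F(\exp tX)-F(\bmu))$. Every sequence $t\downarrow0$ has a subsequence along which $Q_t$ $\Gamma$-converges to a lower semicontinuous function $Q:T\to[0,\infty]$ \cite[Theorem~8.5]{DM93}. Clearly $Q(0)=0$. By Step~1, $Q=\infty$ outside $E$. By \eqref{eq:isometry}, rescaled midpoints converge to midpoints in $T$, so $Q$ is $\gamma$-strongly convex.

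For $\xi\in V$, the function $Q-\xi$ therefore has a unique minimizer $\HH_Q(\xi)$ on $E$. The map $\HH_Q$ is monotone, with $q=Q\circ\HH_Q$.

Suppose that $R_t\to R$ uniformly on bounded sets, where $R$ is continuous and $R|_E=\xi$. Then bounded minimizers of $Q_t-R_t$ converge to $\HH_Q(\xi)$, because minimizers converge under $\Gamma$-convergence. This principle is applied three times, along the chosen subsequence.

\emph{Step 3: deterministic perturbations.}
Take $R_t(X)=\int fg_{t,X}\,d\mu$, which tends to $\ell_f(X)$. The means of $(1+tf)\mu$ tend to $\bmu$, by properness and uniqueness of $\bmu$. They lie within $O(t)$ of $\bmu$, by strong convexity. Hence $\ev_t(f)\to\HH_Q(\LL f)$.

Likewise, taking $R_t=G$ shows that the rescaled minimizers in \eqref{eq:unconfined} tend to $\HH_Q(N)$. Continuity of $G$ comes from the next step.

\emph{Step 4: sample means.}
Let $t=n^{-1/2}$ and $R_t(X)=\sqrt n\int g_{t,X}\,d(\mu_n-\mu)$. Sample means are consistent \cite{BP03}, and when $\bmu_n$ is near $\bmu$ the vector $Z_n$ minimizes $Q_t-R_t$.

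Near $\bmu$, the function $\rho_y$ is Lipschitz with constant $1+d(y,\bmu)\in L^2(\mu)$. By doubling, for fixed $K$ the classes $\{g_{t,X}:|X|\le K\}$ have $L^2(\mu)$ bracketing numbers $O(\ve^{-D})$ for some $D$, uniformly in small $t$. They also have a fixed square-integrable envelope.

The bracketing maximal inequality and the rate theorem \cite[Corollary~19.35 and Theorem~5.52]{Van00} now show that $Z_n$ is tight. Step~1 supplies the $L^2$ equicontinuity and the convergence of covariances needed in the Donsker theorem for changing classes \cite[Theorem~19.28]{Van00}. Hence $R_t\to G$ in law, uniformly on bounded sets, and $G$ is continuous. By Skorokhod representation and Step~2, $Z_n\to\HH_Q(N)$ in law along the subsequence.

\emph{Step 5: conclusion.}
Since $Q_t(X)=(s/t)^2Q_s(tX/s)$, every $\Gamma$-limit arises along values $t=n^{-1/2}$. Thus $Z_n$ converges in law exactly when all the $\HH_Q(N)$ have the same law. By Proposition~\ref{p:rigid}, this means that all the $\HH_Q$ coincide. By Step~3, that is equivalent to convergence of $\ev_t(f)$ for every $f\in\DD$, and it makes \eqref{eq:unconfined} equal to the common value $\HH_Q(N)$. If \eqref{eq:taylor} holds, then every $\Gamma$-limit equals $\Lambda$ on $E$, so the $\HH_Q$ do coincide, and $\HH_Q(N)$ is the minimizer of $\Lambda-G$ on $E$.

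\subsection{Confinement}

Finally, in either case, assume \eqref{eq:taylor} and that $\mu$ is immured. Then $Z_n\in\hull\mu$ with probability tending to $1$. So the unique minimizer of $\Lambda-G$ on $E$ lies almost surely in $E\cap\overline{\hull\mu}$. The rescaled minimizers confined to this cone are bounded, and $Q_t\to\Lambda$ uniformly on bounded subsets of $E$. They therefore converge to that same minimizer. This completes the proof of Theorem~\ref{t:minimizer}.\qed

\end{document}
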